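# Sharp regularity for Hermite pseudo-multipliers, with an application to Bochner–Riesz means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi and Thangavelu proved that an $L^2$-bounded Hermite pseudo-multiplier on $\mathbb R^n$ is of weak type $(1,1)$ if $n+1$ differences of its symbol satisfy Mikhlin bounds. We show that the optimal number is $\lfloor (n+3)/2\rfloor$. We then replace the assumption of $L^2$ boundedness by an optimal continuity condition in $x$, and find the critical Sobolev index for $L^p$ boundedness when $p\le 2$ or $p\ge 2(n+1)/(n-1)$. This extends the range of sharp global Hermite Bochner–Riesz estimates from $p\ge 2n/(n-2)$ to $p\ge 2(n+1)/(n-1)$. Given the recently announced restriction theorem in $\mathbb R^3$, we obtain the critical index in the plane for every $p$.

## 1. Introduction

Let $H=-\Delta+|x|^2$ on $\mathbb R^n$, and let $P_k$ be the projection onto the eigenspace with eigenvalue $\lambda_k=2k+n$. A bounded measurable symbol $m$ defines the pseudo-multiplier
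$$Mf(x)=m(x,H)f(x)=\sum_{k\ge0}m(x,\lambda_k)P_kf(x),$$
initially on finite linear combinations of Hermite functions. With $\Delta_k$ the forward difference in $k$, the classical hypothesis is
$$\sup_x|\Delta_k^i\,m(x,\lambda_k)|\le C\lambda_k^{-i},\qquad 0\le i\le N.\tag{$D_N$}$$

### 1.1 Previous results

The best results I know of are the following.

**Weak type.** Suppose $M$ is bounded on $L^2$. Epperson [E] proved weak type $(1,1)$ for $n=1$ under $(D_5)$. Bagchi and Thangavelu [BT, Theorem 1.2] proved it for $n\ge2$ under $(D_{n+1})$. With additional bounds on $\nabla_xm$, they obtained $A_{p/2}$-weighted estimates under $(D_{\lfloor n/2\rfloor+1})$ and $A_p$-weighted estimates under $(D_{n+1})$ [BT, Theorems 1.3, 1.4]. They asked for conditions that ensure $L^2$ boundedness.

**Without the $L^2$ assumption.** Ly and Naibo [LN] proved $L^p$ boundedness for $1<p<\infty$ using $n+1$ differences and at least $n+1$ derivatives in $x$. Ly [L] proved $L^2$ boundedness using $\lfloor n/2\rfloor+1$ differences and $2n+1$ derivatives in $x$. Smooth symbol classes are treated in [BG, BBSV], and symbols with additional decay in [CR, L]. (The arXiv version of [CR] also asserts boundedness under difference conditions alone. Section 8.3 gives a counterexample to that assertion.)

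**Sharp exponents.** For symbols independent of $x$, sharp global estimates in dimension $n\ge2$ were known when $\max(p,p')\ge 2n/(n-2)$. This is due to Karadzhov [K] for Bochner–Riesz means; see [COSY] for multipliers and [CLSY] for maximal means. In the plane this range contains only $p=1,\infty$. Thangavelu and Lee–Ryu proved *local* estimates in larger ranges (see [LR]). Lee and Ryu also found a new necessary condition for the global estimate, and asked whether the estimate holds up to their lower bound.

### 1.2 New results

Fix a real $\psi\in C_c^\infty((1/4,4))$ with $\sum_{j\ge0}\psi(4^{-j}\lambda)^2=1$ for $\lambda\ge1$. We always take $s>1/2$, the range in which $W^{s,2}(\mathbb R)\subset L^\infty$. For $F$ continuous on $(0,\infty)$, put $\|F\|_{(s)}=\sup_{j\ge0}\|\psi F(4^j\cdot)\|_{W^{s,2}}$. Our hypotheses are
$$\sup_x\|m(x,\cdot)\|_{(s)}<\infty,\tag{$H_s$}$$
$$\|m(x,\cdot)-m(y,\cdot)\|_{(s)}\le\omega(|x-y|)\ \text{ for }|x-y|\le1,\qquad\int_0^1\omega(t)^2\,\frac{dt}t<\infty,\tag{$C_s$}$$
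where $\omega$ is nondecreasing.

**Theorem A.** Let $n\ge1$ and let $M$ be bounded on $L^2$. If $(H_s)$ holds with $s>(n+1)/2$, then $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$. In particular, $(D_N)$ with $N=\lfloor(n+3)/2\rfloor$ suffices.

Weak type $(1,1)$ can fail under $(H_{(n+1)/2})$, and under $(D_{N-1})$. If $s<(n+1)/2$, then $M$ can be unbounded on every $L^p$ with $p<2$.

Write $\delta=|1/2-1/p|$ and $q_n=2(n+1)/(n-1)$, with $q_1=\infty$. Define
$$s_n(p)=\begin{cases}\frac12+n\delta,&1<p\le2,\\[2pt] \max\left\{\frac12,\ \frac{1+(n+1)\delta}{3},\ n\delta\right\},&2\le p<\infty.\end{cases}$$
Let $(R_n)$ denote the restriction estimate for the paraboloid in $\mathbb R^{n+1}$:
$$\|\mathcal Eg\|_{q}\le C_q\|g\|_q\quad\text{for all }q>\tfrac{2(n+1)}n,\qquad\mathcal Eg(X,S)=\int_{|\eta|\le1}e^{i(X\cdot\eta+S|\eta|^2)}g(\eta)\,d\eta .$$

**Theorem B.** Let $1<p<\infty$, and assume $(H_s)$ and $(C_s)$ with $s>s_n(p)$. Then $M$ is bounded on $L^p$ in each of the following cases:

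1. $p\le2$;
2. $n\ge2$ and $p\ge q_n$, where $s_n(p)=n\delta$;
3. $n=1$;
4. $(R_n)$ holds, and either $n=2$ or $p\le2(n+1)/n$.

For every $n$ and $p$, the conclusion is false if $1/2<s<s_n(p)$. For every $s$, it is also false if $(C_s)$ is imposed with any concave modulus $\omega$ for which the integral diverges.

The estimate $(R_1)$ is classical [Z]. The estimate $(R_2)$ is announced in the preprint [O], whose proof I have not checked. Only case 4, and its instance in the next corollary, is conditional.

**Corollary C.** Let $p\ge2$ be covered by Theorem B, and let $\mu>s_n(p)-1/2$. Then $f\mapsto\sup_{\Lambda>0}|(1-H/\Lambda)_+^\mu f|$ is bounded on $L^p$. The means $(1-H/\Lambda)^\mu_+$ are uniformly bounded on $L^p$ and $L^{p'}$.

Thus $\mu>n\delta-1/2$ suffices, unconditionally, for $n\ge2$ and $q_n\le p<\infty$. For $n=2$ this is the range $p\ge6$, and the Lee–Ryu lower bound shows that $6$ cannot be lowered. Given $(R_2)$, the corollary answers their question in the plane, apart from endpoints.

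**Theorem D.** Let $n\ge2$ and $r\in\{1,2\}$, and assume $(H_s)$ and $(C_s)$ with $s>n/r$. Then $M$ is bounded on $L^p(w)$ for $r<p<\infty$ and $w\in A_{p/r}$.

For $n\ge3$ and $2<p<q_n$, I do not determine the critical index unconditionally. There the proof gives the sufficient condition $s>\frac12+\frac{n-1}2\delta$.

### 1.3 Comparison with difference conditions

Choose $\theta$ with $\hat\theta\in C_c^\infty((-2\pi,2\pi))$ and $\sum_l\hat\theta(\cdot+2\pi l)=1$. Then $\theta(0)=1$ and $\theta$ vanishes at the other integers. Extend a discrete symbol by
$$m(x,2z+n)=\sum_{k\ge0}m(x,\lambda_k)\theta(z-k).$$
Since $\xi/(e^{i\xi}-1)$ is smooth on $\operatorname{supp}\hat\theta$, the $i$-th derivative of $\theta$ is the $i$-th difference of a Schwartz function. By summation by parts, $(D_N)$ gives $|\partial_\lambda^im|\lesssim\lambda^{-i}$ for $i\le N$, and hence $(H_N)$.

Suppose also that $|m(x,\lambda_k)-m(y,\lambda_k)|\le C|x-y|^\varepsilon$ for some $\varepsilon>0$. Interpolation between $L^2$ and $W^{N,2}$ then gives $(C_s)$ for all $s<N$. So Theorem D removes the $L^2$ assumption from [BT, Theorems 1.3, 1.4], and replaces their gradient conditions by Hölder continuity.

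## 2. Preliminaries

We write $\mathcal M$ for the Hardy–Littlewood maximal operator, $D=-i\nabla$, $\langle u\rangle=(1+|u|^2)^{1/2}$, and $\kappa_\ell(z)=\ell^{-n}(1+|z|/\ell)^{-2n}$. The kernel of an operator $A$ is $A(x,y)$.

Mehler's formula
$$e^{-tH}(x,y)=(2\pi\sinh2t)^{-n/2}\exp\left(-\tfrac14\coth t\,|x-y|^2-\tfrac14\tanh t\,|x+y|^2\right)$$
gives, for $R\ge1$,
$$|x^\alpha\partial_x^\beta e^{-H/R^2}(x,y)|\lesssim R^{n+|\alpha|+|\beta|}e^{-R^2|x-y|^2/8}.\tag{2.1}$$
In particular $\sum_{\lambda_k\le R^2}P_k(x,x)\lesssim R^n$. Since $2|P_k(x,y)|\le P_k(x,x)+P_k(y,y)$, dyadic summation gives
$$|F(H/R^2)(x,y)|\lesssim R^n\sup_{\lambda\ge0}(1+\lambda)^n|F(\lambda)|.\tag{2.2}$$
For $0<|t|\le1$ we also use
$$e^{-itH}(x,y)=(2\pi i\sin2t)^{-n/2}\exp\Big(i\,\frac{(|x|^2+|y|^2)\cos2t-2x\cdot y}{2\sin2t}\Big).\tag{2.3}$$

The next lemma is the standard finite propagation argument of Cheeger, Gromov and Taylor.

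**Lemma 1.** If $F\in C^N$ is supported in $[-8,8]$ and $R\ge1$, the kernel $K$ of $F(H/R^2)$ satisfies
$$|K|+R^{-1}|\nabla K|\lesssim_N\|F\|_{C^N}R^n(1+R|x-y|)^{-N}.$$

*Proof.* Put $a=R|x-y|$. To bound $K$ we may assume $a\ge1$, by (2.2). Let $F_1(z)=F(z^2)$. Take an even $\eta$ with $\hat\eta\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put $\eta_a=a\eta(a\cdot)$. Since $\cos(t\sqrt H)$ propagates at unit speed, the kernel of $(F_1*\eta_a)(\sqrt H/R)$ vanishes at $(x,y)$. Taylor's formula and the decay of $\eta$ give
$$|F_1-F_1*\eta_a|(z)\lesssim a^{-N}\|F\|_{C^N}\langle z\rangle^{-2n}.$$
Now apply (2.2). For the gradient, write $F=e^{-\lambda}\cdot e^\lambda F$, and use (2.1) and the symmetry of $K$. ∎

Fix a real $\tilde\psi\in C_c^\infty((1/8,8))$ equal to $1$ on $[1/4,4]$. For $j\ge0$ put
$$\psi_j=\psi(4^{-j}H),\qquad\Psi_j=\tilde\psi(4^{-j}H),\qquad U_j(u)=e^{-iu4^{-j}H}\psi_j.$$
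For $T\ge1$ and $|u|\le T$, Lemma 1 gives
$$|U_j(u)(x,y)|+2^{-j}|\nabla U_j(u)(x,y)|\lesssim_N2^{jn}(1+2^j|x-y|/T)^{-N}.\tag{2.4}$$
Lemma 1, vector-valued Calderón–Zygmund theory and duality give, for Schwartz $g$, $1<p<\infty$ and $w\in A_p$,
$$\Big\|\Big(\sum_j|\Psi_jg|^2\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}\approx\Big\|\Big(\sum_j|\psi_jg|^2\Big)^{1/2}\Big\|_{L^p(w)}.\tag{2.5}$$
Interpolation between $r=1$ and $r=2$ gives
$$\Big\|\sum_j\Psi_jh_j\Big\|_r\lesssim\Big(\sum_j\|h_j\|_r^r\Big)^{1/r},\qquad1\le r\le2.\tag{2.6}$$

As in the theory of radial Fourier multipliers [CGT], we control $M$ by a version of Stein's square function. Define functions of $x$ with values in $L^2(\mathbb R,du)$ by
$$v_j(x)=\langle u\rangle^{-s}U_j(u)f(x),\qquad a_j(x)=\frac{\langle u\rangle^s}{2\pi}\int\psi(\lambda)m(x,4^j\lambda)e^{iu\lambda}\,d\lambda.$$
We write $|\cdot|$ and a dot for the norm and the bilinear pairing of $L^2(du)$. Fourier inversion gives
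$$Mf=\sum_jM_jf,\qquad M_jf:=M\psi_j^2f=a_j\cdot v_j.\tag{2.7}$$
Condition $(H_s)$ gives $|a_j(x)|\lesssim1$, and $(C_s)$ gives $|a_j(x)-a_j(y)|\lesssim\omega(|x-y|)$. Set
$$G_jf=|v_j|,\qquad Gf=\Big(\sum_j(G_jf)^2\Big)^{1/2},\qquad S_{j,T}f=\Big(\int_{-T}^T|U_j(u)f|^2du\Big)^{1/2}.$$
Then
$$(G_jf)^2\lesssim\sum_{T=1,2,4,\dots}T^{-2s}(S_{j,T}f)^2.\tag{2.8}$$

## 3. The weak type estimate

Let $k_{j,T}(x,y)=\|U_j(u)(x,y)\|_{L^2(|u|\le T)}$. Since $\|U_j(u)(\cdot,y)\|_2^2=\psi_j^2(y,y)\lesssim2^{jn}$, we have $\|k_{j,T}(\cdot,y)\|_2\lesssim T^{1/2}2^{jn/2}$. Use Cauchy–Schwarz where $2^j|x-y|\le T^{1+\varepsilon}$, and (2.4) elsewhere. For $0<\varepsilon<1$ this gives
$$\int k_{j,T}(x,y)(1+2^j|x-y|)^\varepsilon dx\lesssim T^{(n+1)/2+C\varepsilon}.\tag{3.1}$$

Assume $(H_s)$ with $s>(n+1)/2$. By (2.7), $|M_j(x,y)|\lesssim\sum_TT^{-s}k_{j,T}(x,y)$, with $T$ dyadic. Hence, for small $\varepsilon$,
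$$\int|M_j(x,y)|(1+2^j|x-y|)^\varepsilon dx\lesssim1.$$
In particular the $M_j$ are uniformly bounded on $L^1$. Since $M_j=M_j\Psi_j$, Lemma 1 gives $\|M_j(\cdot,y)-M_j(\cdot,y')\|_1\lesssim2^j|y-y'|$. Therefore, with $h=|y-y'|$,
$$\sum_j\int_{|x-y|>2h}|M_j(x,y)-M_j(x,y')|\,dx\lesssim\sum_j\min\{2^jh,(2^jh)^{-\varepsilon}\}\lesssim1.$$

The operators $\sum_{j\le J}M_j=M\sum_{j\le J}\psi_j^2$ thus satisfy Hörmander's condition and are bounded on $L^2$, uniformly in $J$. The Calderón–Zygmund theorem and interpolation prove the positive part of Theorem A. ∎

## 4. Reduction to a single scale

The first step uses symbol smoothing, as in the Euclidean theorem of Coifman and Meyer [CM], where the same condition on $\omega$ occurs.

**Proposition 2.** Assume $(H_s)$ and $(C_s)$. Then $\|Mf\|_{L^p(w)}\lesssim\|Gf\|_{L^p(w)}$ for $1<p<\infty$ and $w\in A_p$.

*Proof.* Let $b_j$ be the convolution of $a_j$ with a standard mollifier of radius $2^{-j/2}$. Then
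$$|a_j-b_j|\lesssim\omega(2^{-j/2}),\qquad|\partial^\alpha b_j|\lesssim2^{j|\alpha|/2}.$$
Since $\sum_j\omega(2^{-j/2})^2<\infty$, we have $|\sum_j(a_j-b_j)\cdot v_j|\lesssim Gf$.

Put $h_j=b_j\cdot v_j$. We claim that
$$|\psi_ih_j|\lesssim2^{-|i-j|/2}\mathcal M\mathcal MG_jf.\tag{4.1}$$
Since $v_j=\Psi_jv_j$, Lemma 1 gives
$$|H^av_j|+2^{-j}|\nabla H^av_j|\lesssim4^{aj}\mathcal MG_jf,\qquad a\in\{-1,0,1\}.$$
We use the identity $H(b\cdot v)=b\cdot Hv-2\nabla b\cdot\nabla v-\Delta b\cdot v$. It gives $|Hh_j|\lesssim4^j\mathcal MG_jf$. Writing $\psi_ih_j=(\psi_iH^{-1})Hh_j$ proves (4.1) for $i\ge j$.

For $i<j$, apply the identity to $v=H^{-1}v_j$:
$$h_j=H(b_j\cdot v)+2\nabla b_j\cdot\nabla v+\Delta b_j\cdot v.$$
The first term contributes $O(4^{i-j}\mathcal M\mathcal MG_jf)$ to $\psi_ih_j$. The other two contribute $O(2^{-j/2}\mathcal M\mathcal MG_jf)$. As $i\ge0$, this proves (4.1).

Finally apply (2.5) to $\sum_jh_j$, and use (4.1), Young's inequality on $\ell^2$, and the weighted Fefferman–Stein vector-valued maximal inequality. ∎

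For $1\le p\le\infty$, let $\sigma(p)$ be the infimum of the numbers $\sigma$ for which
$$\|S_{j,T}f\|_p\le CT^\sigma\|f\|_p\qquad\text{for all }j\ge0,\ T\ge1.$$
Clearly $\sigma(2)=1/2$, and testing on an eigenfunction gives $\sigma(p)\ge1/2$. By (3.1) and the symmetry of $k_{j,T}$, both $\sigma(1)$ and $\sigma(\infty)$ are at most $(n+1)/2$. By interpolation, $\sigma$ is convex in $1/p$. It is therefore continuous on $(1,\infty)$, and
$$\sigma(p)\le s_n(p)\qquad(1<p\le2).\tag{4.2}$$

To sum over $j$ we use an argument of the kind introduced by Carbery [C] and Seeger [S].

**Lemma 3.** Let $1<r<2$, $A\ge1$ and $B\ge2$. Let $V_j$ be finitely many integral operators between spaces of Hilbert-valued functions, with
$$\|V_j(x,y)\|+2^{-j}\|\nabla_yV_j(x,y)\|\le B2^{jn}(1+2^j|x-y|)^{-n-1}.$$
Suppose $\|\sum V_jg\|_2\le A\|g\|_2$ and $\|\sum V_jg_j\|_r\le A(\sum\|g_j\|_r^r)^{1/r}$ for all $g,g_j$. Then $\|\sum V_j\|_{L^r\to L^{r,\infty}}\lesssim A\log B$.

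*Proof.* Let $\|g\|_r=1$. The Calderón–Zygmund decomposition of $|g|^r$ at height $\alpha^r$ gives $g=g_0+\sum_Qb_Q$. The $b_Q$ have mean zero and are supported on disjoint dyadic cubes $Q$, and
$$\|g_0\|_2^2\lesssim\alpha^{2-r},\quad\sum|Q|\lesssim\alpha^{-r},\quad\sum\|b_Q\|_r^r\lesssim1,\quad\sum\|b_Q\|_1\lesssim\alpha^{1-r}.$$
Let $b^k$ be the sum of the $b_Q$ with side length $2^{-k}$, and let $d=\lceil\log_2B\rceil$. Applying the $L^r$ hypothesis for each fixed value of $j-k$ gives
$$\Big\|\sum_{|j-k|\le d}V_jb^k\Big\|_r\lesssim dA.$$
For $Q$ of side length $2^{-k}$, the kernel bounds give $\|V_jb_Q\|_{L^1((3Q)^c)}\lesssim B2^{-|j-k|}\|b_Q\|_1$. Here one uses cancellation if $j\le k$ and decay if $j>k$. So the terms with $|j-k|>d$ have total $L^1$ norm $O(\alpha^{1-r})$ outside $\bigcup3Q$. Using the $L^2$ bound for $g_0$, Chebyshev's inequality yields $|\{|\sum V_jg|>3dA\alpha\}|\lesssim\alpha^{-r}$. ∎

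**Proposition 4.** If $1<p<\infty$ and $s>\sigma(p)$, then $\|Gf\|_p\lesssim\|f\|_p$.

*Proof.* The case $p=2$ follows from the spectral theorem. Otherwise choose $q\in(1,\infty)$ and $\sigma'$ such that $p$ lies strictly between $2$ and $q$, and $\sigma(q)<\sigma'<s$. Let $W_jf=(U_j(u)f)_{|u|\le T}$, placed in the $j$-th coordinate of $\ell^2(L^2(-T,T))$. We apply Lemma 3 with $A=CT^{\sigma'}$ and, by (2.4), $B=CT^{n+1}$.

If $q<2$, take $V_j=W_j$ and $r=q$; the $L^r$ hypothesis follows from $\ell^r\subset\ell^2$. If $q>2$, take $V_j=W_j^*=\Psi_jW_j^*$ and $r=q'$; it then follows from (2.6). Marcinkiewicz interpolation, duality and monotone convergence give
$$\Big\|\Big(\sum_j(S_{j,T}f)^2\Big)^{1/2}\Big\|_p\lesssim T^{\sigma'}\log(2T)\|f\|_p.$$
Sum over $T$ using (2.8). ∎

It remains to estimate $\sigma(p)$ for $p>2$. From now on, $R=2^j$, $\tau=T/R^2$ and $I=[-\tau,\tau]$, so that
$$S_{j,T}f(x)=R\,\|e^{-itH}\psi_jf(x)\|_{L^2(I,dt)}.$$
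The identity $|e^{-i(t+\pi/2)H}g(x)|=|e^{-itH}g(-x)|$ gives $\|S_{j,T}f\|_p\lesssim(T/R^2)^{1/2}\|S_{j,R^2}f\|_p$ for $T\ge R^2$. All our exponents are at least $1/2$. In Sections 5 and 6 we may therefore assume $R^{-2}\le\tau\le1$. By (2.4) and dominated convergence we may also assume $f\in L^2$.

## 5. The Stein–Tomas range

In this section $\delta=1/2-1/q$.

**Proposition 5.** If $n\ge2$ and $q_n\le q<\infty$, then $\sigma(q)\le n\delta$. If $n=1$, then $\sigma(\infty)\le2/3$.

The usual Fefferman–Stein argument combines an $L^2\to L^q$ bound with Hölder's inequality on balls. It loses for $q<2n/(n-2)$, because eigenfunctions can be large near the turning points. But their Euclidean frequency is small there. We show that the low-frequency part of $e^{-itH}g$ at $x$ essentially depends only on the values of $g$ in a thin tube around the line $\mathbb Rx$. Hölder's inequality on such tubes recovers the loss.

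We need the following known estimate. Let $H\varphi=\lambda\varphi$ with $\|\varphi\|_2=1$, and put $V=\lambda-|x|^2$ and $\rho=\lambda^{1/3}+|V|$. Then
$$\|\varphi\|_{L^{q_n}(\{a\le\rho\le2a\})}\lesssim a^{-1/(2(n+1))}\qquad(a>0).\tag{5.1}$$
For $n\ge2$ this is Koch–Tataru [KT, Theorem 3(b)] at $p=q_n$; their eigenvalue is written $\lambda^2$. For $n=1$ it is the classical bound $|\varphi|\lesssim\rho^{-1/4}$ [T, §1.5].

**Lemma 6.** Let $q_n\le q\le\infty$ and $\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Then $\|\phi(D/\nu)P_k\|_{2\to q}\lesssim\nu^{n\delta-1}$, uniformly in $k\ge0$ and $\nu\ge1$.

*Proof.* By Bernstein's inequality it suffices to treat $q=q_n$, where $n\delta-1=-1/(n+1)$. Dyadic summation of (5.1) gives
$$\|\varphi\|_{L^q(\rho\ge\nu^2)}+\nu^{-2}\|\rho\varphi\|_{L^q(\rho\le3\nu^2)}\lesssim\nu^{-1/(n+1)}.\tag{5.2}$$
If $\nu^2\le\lambda^{1/3}$, the first term is $\|\varphi\|_q$ and we are done.

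Otherwise put $\chi=\chi_0(V/\nu^2)$, where $\chi_0\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. On $\operatorname{supp}\chi$ we have $\rho\le3\nu^2$ and $|x|^2\le3\nu^6$. Hence $|\nabla\chi|\lesssim\nu$ and $|\Delta\chi|\lesssim\nu^2$. The functions $1-\chi$, $\nabla\chi$ and $\Delta\chi$ are supported in $\{\rho\ge\nu^2\}$. In particular (5.2) controls $(1-\chi)\varphi$. For the remaining part, write
$$\Delta(\chi\varphi)=-\chi V\varphi+2\operatorname{div}(\varphi\nabla\chi)-\varphi\Delta\chi.$$
The operators $\phi(D/\nu)\Delta^{-1}$ and $\phi(D/\nu)\Delta^{-1}\operatorname{div}$ have norms $O(\nu^{-2})$ and $O(\nu^{-1})$ on $L^q$. So (5.2) also controls $\phi(D/\nu)(\chi\varphi)$. ∎

*Proof of Proposition 5.* Fix $0<\varepsilon<1$, and take $q=\infty$ if $n=1$.

**Step 1: frequency decomposition.** Put $\nu_0=\tau^{-1/2}\in[1,R]$. Choose $L\in[RT^\varepsilon,2RT^\varepsilon]$ such that $L/\nu_0$ is a power of $2$, and let $B=B(0,L)$. Fix a radial $\phi_0\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball. Set
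$$Q_{\nu_0}=\phi_0(D/\nu_0),\qquad Q_\nu=\phi_0(D/\nu)-\phi_0(2D/\nu)\quad(\nu=2\nu_0,4\nu_0,\dots,L).$$
There are $O(\log2T)$ of these operators, and their sum is $\phi_0(D/L)$.

Factoring $e^{-H/R^2}$ out of $\Psi_j$ and using (2.1), we see that $|x|^{2N}\Psi_j$ and $\Delta^N\Psi_j$ have norm $O(R^{2N})$ on $L^q$. Thus
$$\|(1-1_B\phi_0(D/L))\Psi_j\|_{q\to q}\lesssim_N(R/L)^{2N}\le T^{-2N\varepsilon}.$$
Also $\|e^{-itH}\psi_j\|_{q\to q}\lesssim T^n$ for $t\in I$, by (2.4). Taking $N$ large, we obtain
$$\|S_{j,T}f\|_q\lesssim R\sum_\nu\|X_\nu\psi_jf\|_q+T^{1/2}\|f\|_q,\qquad X_\nu g(x):=1_B(x)\|Q_\nu e^{-itH}g(x)\|_{L^2(I)}.\tag{5.3}$$

**Step 2: an estimate from $L^2$.** For every $g\in L^2$,
$$\|X_\nu g\|_q\lesssim\nu^{n\delta-1}\|g\|_2.\tag{5.4}$$
For $\nu=\nu_0$, Minkowski's and Bernstein's inequalities give the constant $\tau^{1/2}\nu_0^{n\delta}=\nu_0^{n\delta-1}$. For every $\nu$, Parseval's identity on $[-\pi/2,\pi/2]\supset I$ gives
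$$X_\nu g(x)^2\le\pi\sum_k|Q_\nu P_kg(x)|^2.\tag{5.5}$$
For $\nu>\nu_0$, (5.4) now follows from Minkowski's inequality and Lemma 6.

**Step 3: localization.** Put $d=T^\varepsilon\nu\tau$ and $\ell=4T^\varepsilon L\tau$. For $x\in B$ let
$$Z_x=\{y:\ |y-x\cos2t|\le d\text{ for some }t\in I\}.$$
Every $y\in Z_x$ satisfies
$$\operatorname{dist}(y,\mathbb Rx)\le d,\qquad|y-x|\le d+2|x|\tau^2\le\ell.\tag{5.6}$$
We claim that, for every measurable $F$ disjoint from $Z_x$,
$$X_\nu(1_Fg)(x)\lesssim\tau^{1/2}g^*(x),\qquad g^*:=(\kappa_\ell*|g|^2)^{1/2}.\tag{5.7}$$
Note that $\|g^*\|_q\lesssim\|g\|_q$.

Let $h$ be the convolution kernel of $Q_\nu$, and put $h_t=e^{-itH}h$. The kernel of $Q_\nu e^{-itH}$ is $e^{-itH}[h(\cdot-x)](y)$. By (2.3), its modulus is $|h_t(y-x\cos2t)|$. The identity $e^{itH}ze^{-itH}=z\cos2t+D\sin2t$ and the scaling of $h$ give
$$\|z^\alpha h_t\|_2\lesssim\nu^{n/2}(\nu^{-1}+\nu\tau)^{|\alpha|}\lesssim\nu^{n/2}(\nu\tau)^{|\alpha|},$$
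since $\nu\ge\tau^{-1/2}$. Hence $\|(1+|z|/(\nu\tau))^{N+n}h_t\|_2\lesssim_N\nu^{n/2}$.

For $y\in F$, $t\in I$ and $z=y-x\cos2t$, we have
$$1+\frac{|z|}{\nu\tau}\ge\max\Big\{T^\varepsilon,\ \frac12\Big(1+\frac{|x-y|}\ell\Big)\Big\}.$$
By Cauchy–Schwarz, $|Q_\nu e^{-itH}(1_Fg)(x)|\lesssim(\nu\ell)^{n/2}T^{-N\varepsilon}g^*(x)$. Since $\nu\ell\le16T^{1+3\varepsilon}$, a large $N$ proves (5.7).

**Step 4: the case $n\ge2$.** We partition $\mathbb R^n$ into cells. One cell is $B(0,d)$. For each $r=d,2d,4d,\dots$, divide $[r,2r)$ into intervals of length $\min(r,\ell)$; this is possible because $\ell/d$ is a power of $2$. Divide the unit sphere into the Voronoi regions of a maximal $(d/r)$-separated set. The products of these intervals and regions, in polar coordinates, are the remaining cells. Every cell $E$ satisfies $|E|\lesssim d^{n-1}\ell$.

For $x\ne0$, the set $Z_x$ meets $O(\log2T)$ cells. Indeed, by (5.6), the radii $|y|$ with $y\in Z_x$ lie in an interval of length $2\ell$. This meets $O(1+\log(\ell/d))=O(\log2T)$ of the radial intervals. In the shell $r\le|y|<2r$, the direction $y/|y|$ is within $2d/r$ of $\pm x/|x|$, so it lies in one of $O(1)$ regions.

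Apply (5.7) to the union of the cells that miss $Z_x$. This gives
$$X_\nu g(x)\lesssim\log(2T)\Big(\sum_EX_\nu(1_Eg)(x)^q\Big)^{1/q}+\tau^{1/2}g^*(x).$$
By (5.4) and Hölder's inequality on each cell,
$$\|X_\nu g\|_q\lesssim\big[\log(2T)\,\nu^{n\delta-1}(d^{n-1}\ell)^\delta+\tau^{1/2}\big]\|g\|_q.$$
Because $n\ge2$, we have $(2n-1)\delta\ge(2n-1)/(n+1)\ge1$. Since $\nu\le L$, it follows that
$$\nu^{n\delta-1}(d^{n-1}\ell)^\delta\lesssim T^{n\varepsilon}\nu^{(2n-1)\delta-1}L^\delta\tau^{n\delta}\le T^{n\varepsilon}L^{2n\delta-1}\tau^{n\delta}\lesssim R^{-1}T^{n\delta+C\varepsilon}.$$
Inserting this in (5.3) proves $\sigma(q)\le n\delta$.

**Step 5: the case $n=1$.** Since $\rho\gtrsim\langle x\rangle^{2/3}$, every normalized Hermite function satisfies $|\varphi(x)|\lesssim\langle x\rangle^{-1/6}$. The same holds for $Q_\nu\varphi$, since $\nu\ge1$. By (5.4) and (5.5),
$$X_\nu g(x)\lesssim\min(\nu^{-1/2},\langle x\rangle^{-1/6})\|g\|_2.$$
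Apply this to $1_{Z_x}g$, noting that $|Z_x|\le2d+2|x|\tau^2$, and use (5.7) for the rest. We get
$$RX_\nu g(x)\lesssim R\,(T^\varepsilon\tau^{1/2}+L^{1/3}\tau)\|g\|_\infty\lesssim T^{2/3+\varepsilon}\|g\|_\infty,$$
because $R^{4/3}\tau\le T^{2/3}$. By (5.3), $\sigma(\infty)\le2/3$. ∎

## 6. Proof of Theorem B and Corollary C

The next argument adapts the known passage from restriction estimates to Schrödinger local smoothing; see Rogers [R].

**Proposition 7.** If $(R_n)$ holds, then $\sigma(2(n+1)/n)=1/2$.

*Proof.* Let $2(n+1)/n<q<\infty$ and $\vartheta=n/2-(n+1)/q>0$. Fix $t_0\in[R^{-2},\tau]$ and put $J=\{t_0/2\le|t|\le t_0\}$. If $g$ is supported in $B(y_0,r)$, then (2.3) gives
$$|e^{-itH}g(x)|=\frac{r^n\,|\mathcal E[g(y_0+r\cdot)](X,S)|}{(2\pi|\sin2t|)^{n/2}},\qquad X=\frac{r(y_0\cos2t-x)}{\sin2t},\quad S=\frac{r^2\cot2t}2.$$
The map $(x,t)\mapsto(X,S)$ is injective for each sign of $t$. Its Jacobian is $(r/|\sin2t|)^{n+2}\approx(r/t_0)^{n+2}$. Thus $(R_n)$ gives
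$$\|e^{-itH}g\|_{L^q(\mathbb R^n\times J)}\lesssim t_0^{1/q}(r^2/t_0)^\vartheta\|g\|_q.\tag{6.1}$$

Take $r=TRt_0$, so that $r^2/t_0\le T^3$, and split $f$ along a grid of cubes of side $r$. By (2.4), for $t\in J$ the kernel of $\psi_je^{-itH}$ is $O(R^n(1+|x-y|/(Rt_0))^{-N})$. The integral of this bound over $|x-y|\ge r$ is $O(T^{2n-N})$. So the non-adjacent cubes contribute an operator that is uniformly bounded on $L^q$. For adjacent cubes, use (6.1) and the $L^q$ boundedness of $\psi_j$. We obtain
$$\|\psi_je^{-itH}f\|_{L^q(\mathbb R^n\times J)}\lesssim t_0^{1/q}T^{3\vartheta}\|f\|_q.$$

For $|t|\le R^{-2}$, the operators $\psi_je^{-itH}$ are uniformly bounded on $L^q$ by (2.4). Summing over $t_0=\tau,\tau/2,\dots$ and applying Hölder's inequality in $t$ gives $\|S_{j,T}f\|_q\lesssim T^{1/2+3\vartheta}\|f\|_q$. Let $q\downarrow2(n+1)/n$ and use the continuity of $\sigma$. ∎

*Proof of the positive part of Theorem B.* By Propositions 2 and 4, it suffices to show $\sigma(p)\le s_n(p)$. Case 1 is (4.2), and case 2 is Proposition 5.

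Under $(R_n)$, Proposition 7 and convexity give $\sigma(p)=1/2$ for $2\le p\le2(n+1)/n$. If $n\in\{1,2\}$, Proposition 5 gives $\sigma(q_n)\le2/3$. Convexity then gives $\sigma(p)\le(1+(n+1)\delta)/3$ for $2(n+1)/n\le p\le q_n$. Together with cases 1 and 2, and since $(R_1)$ is true, this proves cases 3 and 4. ∎

*Proof of Corollary C.* The means vanish for $\Lambda\le1$. Choose $s$ with $s_n(p)<s<\mu+1/2$. On $[0,\infty)$ write $(1-\lambda)_+^\mu=F_0+F_1$, where $F_0\in C_c^\infty((-1,1))$ and $F_1\in W^{s,2}$ is supported in $[1/2,1]$.

Lemma 1 gives $|F_0(H/\Lambda)f|\lesssim\mathcal Mf$. For $F_1(H/\Lambda)$, only boundedly many terms of (2.7) are nonzero, so $|F_1(H/\Lambda)f|\lesssim Gf$. Both bounds are uniform in $\Lambda$. Apply Proposition 4, and use duality for $L^{p'}$. ∎

## 7. Proof of Theorem D

For $n\ge2$ we have $P_k(x,x)\lesssim\lambda_k^{n/2-1}$ [T, Lemma 3.2.2]. Hence, for $\lambda_k\approx R^2$,
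$$|P_kf(x)|^2\lesssim R^{n-2}\|P_kf\|_2^2,\qquad|P_kf(x)|\lesssim R^{n-2}\|f\|_1.$$
For $T\le2R^2$ and $r\in\{1,2\}$, Parseval's identity in $t$ therefore gives
$$S_{j,T}f(x)\lesssim R\Big(\sum_{\lambda_k\approx R^2}|P_kf(x)|^2\Big)^{1/2}\lesssim R^{n/r}\|f\|_r.$$
We have $S_{j,T}f=S_{j,T}\Psi_jf$. Apply the last bound to the part of $\Psi_jf$ within distance $\ell=T^{1+\varepsilon}/R$ of $x$, and apply (2.4) to the rest:
$$S_{j,T}f\lesssim T^{(1+\varepsilon)n/r}(\kappa_\ell*|\Psi_jf|^r)^{1/r}.$$
For $T>2R^2$, periodicity gives $S_{j,T}f\lesssim(T/R^2)^{1/2}S_{j,2R^2}f$ pointwise.

Now sum in (2.8), with $\varepsilon$ small. If $r=1$, we get $G_jf\lesssim\mathcal M\Psi_jf$. The weighted Fefferman–Stein inequality and (2.5) show that $G$ is bounded on $L^p(w)$.

If $r=2$, we get
$$\int(Gf)^2h\lesssim\int\sum_j|\Psi_jf|^2\,\mathcal Mh\qquad(h\ge0).$$
For $w\in A_{p/2}$, the operator $\mathcal M$ is bounded on $L^{(p/2)'}(w^{1-(p/2)'})$, the dual of $L^{p/2}(w)$. By (2.5), $G$ is again bounded on $L^p(w)$. Proposition 2 completes the proof. ∎

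## 8. Sharpness

The test functions below are Schwartz. Their Hermite series converge in the Schwartz topology, so any assumed bound for $M$ applies to them.

### 8.1 The endpoint in Theorem A, and the index for $p<2$

Let $1/2<\gamma\le(n+1)/2$ and $\theta=(n-1)\pi/4$. Take $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ for $1\le|x|\le2$, and put
$$m(x,\lambda)=\chi(x)\lambda^{-\gamma/2}\cos(|x|\sqrt\lambda-\theta).$$
The $W^{s,2}$ norms of $\psi\,m(x,4^j\cdot)$ and of its $x$-gradient are $O(2^{j(s-\gamma)})$ and $O(2^{j(s+1-\gamma)})$. So $(H_\gamma)$ holds, and $(C_s)$ holds for $s<\gamma$ with a Hölder modulus. Differentiation shows that $(D_N)$ holds for $N\le\gamma$. By Theorem B, $M$ is bounded on $L^2$.

Mehler's formula gives $P_{2k+1}(x,0)=0$ and $P_{2k}(x,0)=\pi^{-n/2}L_k^{n/2-1}(|x|^2)e^{-|x|^2/2}$. By Fejér's asymptotic formula for Laguerre polynomials [Sz, Theorem 8.22.1], uniformly for $1\le|x|\le2$,
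$$P_{2k}(x,0)=c_n|x|^{-(n-1)/2}k^{(n-3)/4}\big(\cos(2\sqrt k|x|-\theta)+O(k^{-1/2})\big),\qquad c_n>0.$$

Let $f_\Lambda=e^{-H/\Lambda}(\cdot,0)$, so that $\|f_\Lambda\|_p\lesssim\Lambda^{n/(2p')}$. Put $b=(n+1)/4-\gamma/2\ge0$. For $1\le|x|\le2$,
$$Mf_\Lambda(x)=c(x)\sum_{k\ge1}k^{b-1}e^{-(4k+n)/\Lambda}\big(\cos^2(2\sqrt k|x|-\theta)+O(k^{-1/2})\big)+O(1),$$
with $c(x)\approx1$. Comparison with an integral gives $\sum_{K\le k<2K}\cos^2(2\sqrt k|x|-\theta)=K/2+O(\sqrt K)$. So on this annulus, for large $\Lambda$, we have $Mf_\Lambda\gtrsim\Lambda^b$ if $b>0$, and $Mf_\Lambda\gtrsim\log\Lambda$ if $b=0$.

Taking $\gamma=(n+1)/2$ disproves weak type $(1,1)$ under $(H_{(n+1)/2})$ and $(D_{\lfloor(n+1)/2\rfloor})$. If $p<2$ and $s<\gamma<s_n(p)$, then $b>n/(2p')$. So $M$ satisfies $(H_s)$ and $(C_s)$ but is unbounded on $L^p$.

### 8.2 The index for $p>2$

Uniform $L^p$ boundedness of $(1-H/\Lambda)_+^\mu$ requires
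$$\mu\ge n\delta-\frac12\qquad\text{and}\qquad\mu\ge\frac{n\delta}3-\frac1{3p}=\frac{1+(n+1)\delta}3-\frac12.$$
The first condition comes from Kenig–Stanton–Tomas transplantation. The second is due to Thangavelu for $n=1$ and to Lee and Ryu for $n\ge2$. See [LR] for both.

If $1/2<s<s_n(p)$, choose $\mu$ with $s<\mu+1/2<s_n(p)$. The functions $F_\Lambda=(1-\cdot/\Lambda)_+^\mu$ are bounded in $\|\cdot\|_{(s)}$, but $\|F_{\Lambda_i}(H)\|_{p\to p}\to\infty$ along some sequence. By the closed graph theorem, there is $(c_i)\in\ell^1$ such that $m=\sum c_iF_{\Lambda_i}$ gives an operator unbounded on $L^p$. This symbol satisfies $(H_s)$ and is independent of $x$.

### 8.3 The modulus of continuity

We adapt the classical lacunary example; compare [CM]. Let $\omega\ge0$ be concave and nondecreasing, with $\sum_j\omega(2^{-j})^2=\infty$. Fix $0\le\beta\in C_c^\infty((1/2,2))$ with $\beta(1)=1$, and put
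$$m(x,\lambda)=\sum_{j\ge0}\omega(2^{-j})e^{-i2^jx_1}\beta(4^{-j}\lambda).$$
All the conditions $(D_N)$ and $(H_s)$ hold. Concavity gives $\omega(2^{-j})\min(1,2^jt)\le\omega(t)$. Hence $\|m(x,\cdot)-m(y,\cdot)\|_{(s)}\lesssim_s\omega(|x-y|)$ for every $s$.

Let $g_l=e^{i2^lx_1-|x|^2/2}$. Direct computation gives $\|(H-4^l)g_l\|_2\lesssim2^l$. Also $|\beta(4^{-j}\lambda)-1_{j=l}|\lesssim4^{-\max(j,l)}|\lambda-4^l|$. Therefore
$$\sum_{j,l\ge0}\|\beta(4^{-j}H)g_l-1_{j=l}\,g_l\|_2<\infty.$$
Let $f=\sum c_lg_l$ be a finite sum with $\sum|c_l|^2=1$. Zygmund's inequality for lacunary series gives $\|f\|_p\lesssim_p1$ for $p<\infty$, whereas
$$Mf=\Big(\sum_lc_l\,\omega(2^{-l})\Big)e^{-|x|^2/2}+O_{L^2}(1).$$
The coefficient can be made arbitrarily large. Integrating over the unit ball shows that $M$ is unbounded on every $L^p$, $1\le p<\infty$.

### 8.4 Theorem A is sharp for each $p<2$

Let $1/2<s<(n+1)/2$. With $\beta$ as above, put $F_u(\lambda)=e^{iu\sqrt\lambda}\beta(\lambda)$. As $R\to\infty$,
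$$R^{-n}F_u(H/R^2)(y+z/R,y)\to(2\pi)^{-n}\int F_u(|\xi|^2)e^{iz\cdot\xi}d\xi,$$
locally uniformly in $(u,y,z)$. Indeed, Mehler's formula gives the corresponding limit for $e^{-t\lambda}$, $t>0$. One then approximates $e^\lambda F_u$ uniformly by polynomials in $e^{-\lambda}$ and uses (2.2). For $u=|z|$ large, the limit has modulus $\gtrsim|z|^{-(n-1)/2}$, by the asymptotics of the Fourier transform of spherical measure.

Fix a large $T$. For all sufficiently large $j$, it follows that
$$|F_{2^j|x-y|}(4^{-j}H)(x,y)|\gtrsim2^{jn}T^{-(n-1)/2}\quad\text{if }y\in[0,1]^n,\ T\le2^j|x-y|\le2T.\tag{8.1}$$
Choose a set $\mathcal J$ of $J=\lceil T^{2s-1}\rceil$ such indices, all with $2^j\ge T$. Put $\Gamma_j=5T2^{-j}\mathbb Z^n\cap[0,1]^n$. The shells $\{T\le2^j|x-y|\le2T\}$, $y\in\Gamma_j$, are disjoint. Their union $A_j\subset[-2,3]^n$ has measure $\gtrsim1$. On the shell centred at $y$, define $u_j(x)=2^j|x-y|$.

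Take $\tilde\beta\in C_c^\infty((1/2,2))$ equal to $1$ on $\operatorname{supp}\beta$, and set
$$f_j=2^{-jn}\sum_{y\in\Gamma_j}\pm\,\tilde\beta(4^{-j}H)(\cdot,y),\qquad f=\sum_{j\in\mathcal J}f_j.$$
Lemma 1 gives $\|f_j\|_\infty\lesssim1$ and $\|f_j\|_1\lesssim T^{-n}$. By (2.6), $\|f\|_p\lesssim(JT^{-n})^{1/p}$ for $1\le p\le2$.

For independent random signs, $\mathbb E|\sum\pm z_y|\ge\max|z_y|$. So by (8.1) we can choose the signs such that the functions
$$\zeta_j(x)=1_{A_j}(x)\,[F_u(4^{-j}H)f_j](x)\big|_{u=u_j(x)}$$
satisfy $\|\zeta_j\|_1\gtrsim T^{-(n-1)/2}$. Choose measurable unimodular $e_j$ with $e_j\zeta_j=|\zeta_j|$, and define
$$m_T(x,\lambda)=T^{-s}\sum_{j\in\mathcal J}1_{A_j}(x)e_j(x)F_{u_j(x)}(4^{-j}\lambda).$$
This symbol satisfies $(H_s)$ uniformly in $T$. The Sobolev inequality in $u$ gives
$$\Big\|\sup_{T\le u\le2T}|F_u(4^{-j}H)g|\Big\|_2\lesssim T^{1/2}\|\beta(4^{-j}H)g\|_2.$$
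Hence $\|m_T(x,H)\|_{2\to2}\lesssim T^{1/2-s}J^{1/2}\lesssim1$.

Different $j$ have disjoint spectral supports, so $m_T(x,H)f=T^{-s}\sum_j|\zeta_j|$. Its $L^p$ norm is $\gtrsim JT^{-s-(n-1)/2}\approx(JT^{-n})^{1/2}$. Consequently
$$\|m_T(x,H)f\|_p\gtrsim T^{(n+1-2s)(1/p-1/2)}\|f\|_p.$$

Finally take $m=\sum_{i\ge i_0}i^{-2}m_{2^i}$, using disjoint sets $\mathcal J$ for different $i$. This symbol satisfies $(H_s)$. Its operator is bounded on $L^2$ and unbounded on every $L^p$ with $1\le p<2$. This completes the proofs of Theorems A and B. ∎
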